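\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{question}{Question}

\begin{document}

\title{On the homotopy groups of\\ Fulton--MacPherson compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The ranks of all homotopy groups of the Fulton--MacPherson
  compactification $X[n]$ are computed, for every simply connected
  smooth complex projective variety $X$. In dimension $d\geq 2$, they
  are governed by the same polynomials as the Betti numbers, with $d$
  replaced by $2d-2$. For $n\geq 2$, the cohomology algebra of $X[n]$
  is shown to be Koszul exactly when $X$ is the projective line or a
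  surface with $b_2\geq 2$. Both problems are also solved for the
  Chen--Gibney--Krashen spaces $T_{d,n}$.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

A simply connected compact K\"ahler manifold is formal \cite{dgms}, so
that its rational homotopy groups are determined by its cohomology
algebra. It is usually difficult to extract them from this algebra.
The favourable case is that of a Koszul algebra: the manifold is then
coformal and its homotopy Lie algebra is obtained by quadratic duality
\cite{berglund}. Berglund and B\"orjeson have asked which K\"ahler
manifolds have this property \cite[Remark 2.17]{bb}.

The best known example is the moduli space $\Mbar_{0,n+1}$ of stable
rational curves. Answering a question of Manin, Dotsenko proved that
its cohomology is Koszul and deduced its rational homotopy groups
\cite{dotsenko}. The Koszul property was then obtained for Chow rings
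of matroids by Mastroeni and McCullough \cite{mm}, and for
supersolvable built lattices by Coron \cite{coron}. The varieties
covered by these results are wonderful models of hyperplane
arrangements.

This article deals with the two standard analogues of $\Mbar_{0,n+1}$
in higher dimension. One is the compactification $X[n]$ of the
configuration space of a variety $X$ of dimension $d$, due to Fulton
and MacPherson \cite{fm}. The other is the space $T_{d,n}$ of Chen,
Gibney and Krashen \cite{cgk}, which compactifies configurations in
$\CC^d$ modulo translations and dilations. Their cohomology algebras
are known. The loop homology of the open configuration spaces was
studied by F\'elix and Thomas \cite{ft}. For the compactifications with
$d\geq 2$, it seems that neither the Koszul property nor the homotopy
groups have been determined.

Both problems are solved here, for all simply connected smooth
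projective $X$. Write $P(M)$ for the Poincar\'e series of a space $M$
and $\lambda(M)$ for the inverse of the Poincar\'e series of its loop
space. Knowing $\lambda(M)$ amounts to knowing the ranks of all
homotopy groups of $M$. There are universal polynomials
$\Phi_n^d(x,q)$, recalled in (\ref{defphi}), such that
\[
  P(X[n])=\Phi_n^{d}\bigl(P(X),t^2\bigr).
\]
The main result (Proposition \ref{formulas}) is that, for $d\geq 2$,
\[
  \lambda(X[n])=\Phi_n^{2d-2}\bigl(\lambda(X),-t\bigr),
\]
with an explicit correction when $X$ has the cohomology of a projective
space. Similarly, $\lambda(T_{d,n})$ is obtained from the Poincar\'e
polynomial of $T_{2d-2,n}$ by replacing $t^2$ with $-t$. Moreover
(Proposition \ref{koszul}), for $n\geq 2$, the space $X[n]$ has Koszul
cohomology if and only if $X$ is $\PP^1$ or a surface with
$b_2\geq 2$, and $T_{d,n}$ has Koszul cohomology if and only if
$d\leq 2$. This answers the question of Berglund and B\"orjeson for
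these two families. Nothing is claimed about general K\"ahler
manifolds.

The proof degenerates the cohomology algebra to a graph product of
small algebras. Ordering subsets by their largest element and
concluding by a dimension count is the strategy of \cite{dotsenko} and
\cite{coron}, although the generators and the order needed here are
different. When the algebra is not Koszul, such a degeneration only
gives an upper bound for loop homology, and a second argument shows
that the bound is attained.

\smallskip

The first section collects what is needed on loop spaces and graph
products. The graph is defined in the second section, and the
degeneration is built in the third. The last section contains the
results on homotopy groups and on the Koszul property.

\section{Algebras and loop spaces}

This section fixes notation and recalls some classical results.

\subsection{Conventions}

The ground field is $\CC$, also for homology and cohomology. The set
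$\{1,\dots,n\}$ is written $[n]$. The Poincar\'e series of a graded
vector space $V$ is $P(V)=\sum_i \dim V^i\, t^i$.

Let $A$ be a finite-dimensional graded-commutative algebra with
$A^0=\CC$ and $A^1=0$. Denote by $\Omega A$ the cobar construction on
the dual coalgebra and by $E(A)$ its homology. Thus $E(A)$ is
$\Ext_A(\CC,\CC)$, graded by the internal degree minus the
cohomological degree. It is a connected Hopf algebra of finite type.
The functor $E$ is contravariant and preserves tensor products. Set
$\lambda(A)=1/P(E(A))$. For example,
\begin{equation}
  \label{trunc}
  \lambda\bigl(\CC[e]/(e^r)\bigr)=\frac{1-t^{2r-2}}{1+t}
  \qquad (r\geq 2).
\end{equation}
Here and later, $e$ has degree $2$. For $r=2$, the Hopf algebra is the
tensor algebra on one class of degree $1$.

The algebra $A$ will be called Koszul if it is generated by $A^2$ and
is Koszul in the usual sense when degrees are halved. This holds if and
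only if $E(A)$ is generated in degree $1$.

If $M$ is a simply connected compact K\"ahler manifold, formality
\cite{dgms} and the theorem of Adams identify $E(H^*(M))$ with the
homology of the loop space of $M$. By the Milnor--Moore theorem,
\begin{equation}
  \label{ranks}
  \lambda(M)=\lambda(H^*(M))=
  \frac{\prod_{i\text{ even}}(1-t^i)^{r_i}}
       {\prod_{i\text{ odd}}(1+t^i)^{r_i}},
  \qquad r_i=\operatorname{rank}\pi_{i+1}(M).
\end{equation}
This determines the $r_i$ recursively. See \cite{fht} for these facts.

The theorem of Halperin and Lemaire on the inertness of the top cell
\cite[\S 5]{hl}, \cite[\S 38]{fht} will also be needed. Applied to the
Quillen model of a formal space, it reads as follows.

\begin{quote}
  \emph{Let $H$ be the cohomology algebra of a simply connected closed
    manifold, and let $\overline{H}$ be its quotient by the component
    of top degree. If $H$ is not generated by one element, then
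    $E(\overline{H})\to E(H)$ is surjective.}
\end{quote}

\subsection{Graph products}

Let $G$ be a finite simple graph, with an algebra $R_s$ as above at
each vertex $s$. The graph product $R_G$ is the quotient of
$\bigotimes_s R_s$ by the products $R_s^{>0}R_{s'}^{>0}$, for all
distinct non-adjacent $s,s'$. It has a projection onto each $R_s$.

Given a weight at each vertex, the \emph{clique sum} of $G$ is the sum,
over all cliques including the empty one, of the product of the weights
in the clique. Clearly $P(R_G)$ is the clique sum for the weights
$P(R_s)-1$. The next lemma is known; see \cite{dobrinskaya} for its
topological form.

\begin{lemma}
  \label{graphprod}
  The algebra $E(R_G)$ is the free product of the $E(R_s)$, modulo the
  graded commutation of factors at adjacent vertices. The series
  $\lambda(R_G)$ is the clique sum for the weights $\lambda(R_s)-1$.
\end{lemma}

\begin{proof}
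  Choose a vertex $s$. Let $B$ be the graph product on the other
  vertices and $L$ the graph product on the neighbours of $s$. The
  coalgebra $R_G^*$ is the sum of $B^*$ and $(L\otimes R_s)^*$, which
  meet in $L^*$. So $\Omega R_G$ is the free product of $\Omega B$ and
  $\Omega(L\otimes R_s)$ amalgamated over $\Omega L$.

  As $L$ is a retract of $B$ and of $L\otimes R_s$, the Hopf algebras
  $E(B)$ and $E(L)\otimes E(R_s)$ contain $E(L)$, and are therefore
  free over it. Under this condition, homology commutes with the
  amalgamated product and inverse Poincar\'e series are additive
  \cite[\S 5.1]{lemaire}. Hence
  \[
    E(R_G)=E(B)*_{E(L)}\bigl(E(L)\otimes E(R_s)\bigr),\qquad
    \lambda(R_G)=\lambda(B)+\lambda(L)\bigl(\lambda(R_s)-1\bigr).
  \]
  Both statements follow by induction on the number of vertices.
\end{proof}

\subsection{Filtrations}
\label{filtr}

Suppose that $A$ is generated by homogeneous elements of positive
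degree, each attached to a vertex of $G$. Choose distinct positive
rational numbers $\omega(s)$, and give a generator of degree $r$
attached to $s$ the weight $r\omega(s)/2$. Then $A$ has an increasing
filtration by the weight of monomials. The part of highest weight of a
relation of $A$, called its \emph{initial form}, vanishes in $\gr A$.

Assume that $\gr A=R_G$, where $R_s$ is generated by the elements
attached to $s$. Call the vertex $s$ \emph{good} in either of the
following cases:
\begin{itemize}
\item[(G1)] $E(R_s)$ is generated in degree $1$;
\item[(G2)] there are a graded quotient $R'_s$ of $R_s$ such that
  $E(R'_s)\to E(R_s)$ is surjective, and a morphism of graded algebras
  $A\to R'_s$ which sends the generators attached to $s$ to their
  classes and kills the generators attached to all $s'$ with
  $\omega(s')<\omega(s)$.
\end{itemize}

\begin{lemma}
  \label{collapse}
  If all vertices are good, then $E(A)$ has a multiplicative
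  filtration, finite in each degree, such that $\gr E(A)=E(R_G)$.
\end{lemma}

\begin{proof}
  The induced filtration of $\Omega A$ is finite in each degree, with
  associated graded $\Omega R_G$. This gives a convergent
  multiplicative spectral sequence from $E(R_G)$ to $E(A)$. By Lemma
  \ref{graphprod}, it is enough to show that each $E(R_s)$ consists of
  permanent cycles.

  Classes of degree $1$ are permanent cycles, since the unit is not a
  boundary. This settles case (G1).

  In case (G2), grade $R'_s$ by giving weight $r\omega(s)/2$ to its
  component of degree $r$. Every generator of $A$ attached to another
  vertex is sent to zero or to an element of strictly smaller weight.
  So $A\to R'_s$ is filtered, and its associated graded is the
  projection $R_G\to R_s\to R'_s$. The spectral sequence of $R'_s$
  degenerates, because its filtration comes from a grading. By
  naturality, the image of $E(R'_s)$ in $E(R_G)$ consists of permanent
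  cycles. This image is $E(R_s)$.
\end{proof}

\section{The graph $\Gamma$}

In this section, a graph is associated with every finite totally
ordered set, and its cliques are counted.

\subsection{Definition}

Let $I$ be a finite totally ordered set. The \emph{level} of a
non-empty subset $T$ is its largest element, and $T^-$ is the set
obtained by removing this element. For $U\subseteq I$ and $k\in I$, put
$U_k=\{a\in U\mid a<k\}$.

A subset $T$ of level $k$ is said to \emph{survive} $U$ in the
following three cases:
\begin{itemize}
\item[(a)] $U_k=\emptyset$;
\item[(b)] $U_k\neq\emptyset$, $k\in U$ and
  $\emptyset\neq T^-\subseteq U_k$;
\item[(c)] $U_k\neq\emptyset$, $k\notin U$, and $T^-$ is disjoint from
  $U_k$, or strictly contains $U_k$, or is equal to $\{\min U\}$.
\end{itemize}
If $|U|\leq 1$, then every $T$ survives $U$.

The vertices of the graph $\Gamma(I)$ are the non-empty subsets of $I$.
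They are of three types: singletons, pairs, and \emph{large} sets,
which have at least three elements. There are two kinds of edges:
\begin{itemize}
\item if $\max T<\max S$, then $T$ and $S$ are adjacent exactly when
  $T$ survives $S^-$;
\item inside one level, each large set $S$ is adjacent to the pair
  $\{\min S,\max S\}$, and there is no other edge.
\end{itemize}
In particular, a singleton or a pair is adjacent to all vertices of
lower level. Let $\Gamma^0(I)$ be the graph obtained by deleting the
singletons, and write $\Gamma_n$ for $\Gamma([n])$.

\subsection{Contraction of a subset}

The join of two graphs is their disjoint union together with all edges
from one to the other.

\begin{lemma}
  \label{join}
  Let $U\subseteq I$ with $|U|\geq 2$, let $j=\min U$ and
  $J=(I\setminus U)\cup\{j\}$. The subgraph of $\Gamma(I)$ induced on
  the survivors of $U$ is isomorphic to the join of $\Gamma^0(U)$ and
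  $\Gamma(J)$, by an isomorphism preserving the types of vertices.
\end{lemma}

\begin{proof}
  By (b), the survivors whose level is in $U\setminus\{j\}$ are the
  subsets of $U$ with at least two elements. They span $\Gamma^0(U)$.

  For $T\subseteq J$ of level $k$, set
  \[
    \varphi(T)=
    \begin{cases}
      T\cup U_k &\text{if $T$ is large and } j\in T^-,\\
      T &\text{otherwise.}
    \end{cases}
  \]
  By (a) for $k\leq j$ and by (c) for $k>j$, this is a bijection from
  the vertices of $\Gamma(J)$ to the survivors whose level is in $J$.
  It preserves minimum, maximum and type. Hence it preserves adjacency
  and non-adjacency inside each level.

  Next, let $T,S\subseteq J$ have levels $k<m$. Put $W=S^-$ and
  $\widetilde W=\varphi(S)^-$. One has to show that $T$ survives $W$ if
  and only if $\varphi(T)$ survives $\widetilde W$. Both hold if $S$ is
  not large, so assume that it is. The sets $W$ and $\widetilde W$ have
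  the same minimum and $\widetilde W\cap J=W$. If $k\leq j$, the two
  conditions are identical. If $k>j$, let $\pi\colon I_k\to J_k$ be the
  surjection which collapses $U_k$ to $j$. Then
  $\widetilde W_k=\pi^{-1}(W_k)$, and there are two cases.

  If $T$ is not a pair, then $\varphi(T)^-=\pi^{-1}(T^-)$. Emptiness,
  inclusion, strict inclusion and disjointness are preserved and
  reflected by $\pi^{-1}$, and the last alternative of (c) occurs on
  neither side. If $T=\{a,k\}$ is a pair, then $\varphi(T)=T$. For
  $W_k\neq\emptyset$, survival means that $a\in W$ when $k\in W$, and
  that $a\notin W$ or $a=\min W$ when $k\notin W$. These conditions are
  the same for $\widetilde W$. So $\varphi$ identifies $\Gamma(J)$ with
  an induced subgraph.

  Finally, let $T\subseteq U$ with $|T|\geq 2$ have level $k$, and let
  $S$ be a survivor of level $m\in J$. Then $k\neq m$, and one has to
  show that $T$ and $S$ are adjacent.

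  Assume that $k<m$. Then $T\subseteq U_m$ and $S$ satisfies (c). If
  $S^-$ is disjoint from $U_m$, then $T$ survives $S^-$ by (a) or (c).
  If $S^-$ contains $U_m$, it does so by (b). If $S^-=\{j\}$, there is
  nothing to check.

  Assume that $m<k$, and put $W=T^-\subseteq U$. If $W_m$ is empty,
  then $S$ survives $W$. Otherwise $m>j$, so $m\notin U$ and $S$
  satisfies (c) for $U$. If $S^-$ is disjoint from $U_m$ or strictly
  contains it, the same holds for $W_m$. If $S^-=\{j\}$, then either
  $j\notin W$ or $j=\min W$. In all cases $S$ survives $W$.
\end{proof}

\subsection{Counting cliques}

Let $C_n(x,u,v)$ be the clique sum of $\Gamma_n$ for the weights $x-1$
on singletons, $u$ on pairs and $v$ on large sets. Write $C_n(x)$ when
$u$ and $v$ are fixed. The clique sum of $\Gamma^0([n])$ is $C_n(1)$.

\begin{prop}
  \label{cliques}
  One has $C_1(x)=x$ and
  \[
    C_{n+1}(x)=(x+nu)\,C_n(x)
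    +v(1+u)\sum_{k=2}^{n}\binom{n}{k}C_k(1)\,C_{n-k+1}(x).
  \]
\end{prop}

\begin{proof}
  Sort the cliques of $\Gamma_{n+1}$ by their part of level $n+1$. If
  this part is empty, the singleton, or one pair, then the rest is an
  arbitrary clique of $\Gamma_n$. This gives the first term. Otherwise
  it consists of one large set $U\cup\{n+1\}$, with or without its
  adjacent pair. The rest is then an arbitrary clique of survivors of
  $U$ in $\Gamma_n$. As the clique sum of a join is the product of the
  clique sums, Lemma \ref{join} gives the second term.
\end{proof}

For an integer $\delta\geq 1$, define
\begin{equation}
  \label{defphi}
  \Phi_n^\delta(x,q)=C_n\bigl(x,\;q+q^2+\dots+q^{\delta-1},\;q\bigr).
\end{equation}

A variant of the graph will be needed. Let $\Gamma_n^+$ be obtained
from $\Gamma_n$ by adding an edge between $\{m\}$ and $\{1,m\}$ for
every $m\geq 2$.

\begin{lemma}
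  \label{plus}
  Give weight $x-1$ to $\{1\}$, weight $u$ to pairs and weight $v$ to
  all other vertices. The clique sum of $\Gamma_n^+$ is then
  $(x/x')\,C_n(x',u,v)$, where $x'=1+v(1+u)$.
\end{lemma}

\begin{proof}
  Let $m\geq 2$. If $\{m\}$ survives $U$, one is in case (a) or (c),
  and then $\{1,m\}$ survives $U$ too. So in $\Gamma_n$, every
  neighbour of $\{m\}$ is a neighbour of $\{1,m\}$. The pairs $\{1,m\}$
  are also adjacent to each other. Hence a clique of $\Gamma_n^+$ is
  obtained in a unique way from a clique of $\Gamma_n$, by adding
  $\{1,m\}$ for some of its singletons $\{m\}$ with $m\geq 2$. This
  amounts to giving these singletons the weight $v(1+u)=x'-1$ in
  $\Gamma_n$. The vertex $\{1\}$ is adjacent to all others, so it
  contributes a factor $x$ instead of $x'$.
\end{proof}

\section{The cohomology algebra}

From now on, $X$ is a simply connected smooth complex projective
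variety of dimension $d\geq 1$, with cohomology $H$ and Chern classes
$c_r$. In this section, the cohomology of $X[n]$ is degenerated to a
graph product on $\Gamma_n$.

\subsection{The Fulton--MacPherson presentation}

For $\alpha\in H$, let $\alpha_i$ be its copy in the factor $i$ of
$H^{\otimes n}$. Let $\Delta_{im}$ be the class of the diagonal in the
factors $i$ and $m$. Two sets \emph{overlap} if they meet and neither
contains the other.

By \cite[\S\S 5--6]{fm}, the algebra $A=H^*(X[n])$ is generated over
$H^{\otimes n}$ by classes $D_S$ of degree $2$, for $S\subseteq[n]$
with $|S|\geq 2$, subject to the relations
\begin{align}
  \label{fm1}
  D_SD_T&=0 &&\text{if $S$ and $T$ overlap},\\
  \label{fm2}
  (\alpha_i-\alpha_k)D_S&=0 &&\text{if } i,k\in S,\\
  \label{fm3}
  \Delta_{im}+\sum_{r=1}^{d}(c_{d-r})_i\,(-y_{im})^r&=0
  &&\text{if } i<m,
\end{align}
where $y_{im}=\sum_{S\supseteq\{i,m\}}D_S$.

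By \cite{cgk}, the cohomology of $T_{d,n}$ has the same presentation,
with $H$ replaced by $\CC$, so that $\Delta_{im}=0$ and $c_r=0$ for
$r>0$. This will be called \emph{the case $H=\CC$}, and is included in
all that follows. The varieties $X[n]$ and $T_{d,n}$ are smooth,
projective and simply connected. By convention, $T_{d,1}$ is a point.

The Betti numbers are given by
\begin{equation}
  \label{betti}
  P(A)=\Phi_n^d\bigl(P(H),t^2\bigr).
\end{equation}
This is the recursion of \cite{fm} and \cite{cgk}; see also
\cite{manin}. Indeed, $X[n+1]$ is obtained from $X[n]\times X$ by
blowing up a copy of each divisor $D_U$ in codimension $d+1$, and then
$n$ copies of $X[n]$ in codimension $d$. The divisor $D_U$ is a bundle
over $X[n-|U|+1]$ with fibre $T_{d,|U|}$. The blow-up formula therefore
gives the recursion of Proposition \ref{cliques}, with
$u=t^2+\dots+t^{2d-2}$ and $v=t^2$. For $n\geq 2$, the space
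$T_{d,n+1}$ is built in the same way from a $\PP^d$-bundle over
$T_{d,n}$, the term $U=[n]$ coming from the bundle. Finally
$T_{d,2}=\PP^{d-1}$.

\subsection{New generators}

For $V\subseteq[k]$ with $|V|\geq 2$, put
\[
  z_V^k=\sum_{T\cap[k]=V}D_T,
\]
and write $z_S$ for $z_S^{\max S}$. If $V\subseteq[k-1]$, then
\begin{equation}
  \label{step}
  z_V^{k}=z_V^{k-1}-z_{V\cup\{k\}}.
\end{equation}
Let $L_k$ be the span of the $z_S$ of level at most $k$. By
(\ref{step}) and induction, $z_V^k$ belongs to $L_k$. In particular
$L_n$ contains every $D_T=z_T^n$. From (\ref{fm1}), one gets
\begin{equation}
  \label{vanish}
  z_V^k\,z_S=0\quad\text{if $k\leq\max S$ and $V$ overlaps } S\cap[k].
\end{equation}

Define $w_S=z_S$ if $S$ is large, and for a pair $i<m$ define
\[
  w_{im}=\sum_{\min S=i,\ \max S=m}z_S.
\]
The $w_S$ of level at most $k$ again span $L_k$. So $A$ is generated by
the $w_S$, attached to the vertices $S$ of $\Gamma_n$ with $|S|\geq 2$,
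and by the $\alpha_m$ of positive degree, attached to the singletons
$\{m\}$.

Choose distinct rational numbers $\omega(S)$ such that
\[
  m\leq\omega(S)<m+\frac{1}{2d}\quad\text{if $S$ has level $m$},
\]
and such that the following rules hold inside each level.
\begin{itemize}
\item The singleton has the smallest value.
\item Among the other sets, a smaller minimum gives a smaller value.
\item Among those with a given minimum, the pair has the smallest
  value, and $\omega(T)>\omega(T')$ for large sets $T\subsetneq T'$.
\end{itemize}
This defines a filtration of $A$ as in \S\ref{filtr}. Note that the
monomials occurring in $L_mL_{m-1}$ have weight less than $2m$.

\subsection{The associated graded algebra}

\begin{prop}
  \label{graded}
  The algebra $\gr A$ is the graph product on $\Gamma_n$ with the
  algebra $H$ at singletons, $\CC[e]/(e^d)$ at pairs and
  $\CC[e]/(e^2)$ at large sets.
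\end{prop}

\begin{proof}
  By (\ref{defphi}) and (\ref{betti}), both algebras have the same
  finite dimension. So it is enough to show that each defining relation
  of the graph product, as a quotient of $H^{\otimes n}[w_S]$, is the
  initial form of a relation of $A$. There are four families.

  \smallskip
  \emph{(1) A singleton and a non-adjacent vertex.} A vertex
  $S\neq\{k\}$ is not adjacent to $\{k\}$ exactly when $k\in S$ and
  $k>i=\min S$. Every $D_T$ occurring in $w_S$ then satisfies
  $i,k\in T$. By (\ref{fm2}),
  \begin{equation}
    \label{rel1}
    (\alpha_k-\alpha_i)\,w_S=0.
  \end{equation}
  For $\alpha$ of positive degree, the initial form is $\alpha_kw_S$.

  \smallskip
  \emph{(2) Powers at a pair.} One has
  \[
    y_{im}=w_{im}+\sum_{\max S=m,\ i\in S,\ \min S<i}w_S.
  \]
  All generators in (\ref{fm3}) other than $w_{im}$ are thus attached
  to vertices with a smaller value of $\omega$. The initial form of
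  (\ref{fm3}) is $(-w_{im})^d$.

  \smallskip
  \emph{(3) Products inside one level.} Let $S\neq T$ be sets of level
  $m$ which are not singletons. Then
  \[
    z_Sz_T\in L_mL_{m-1}.
  \]
  Indeed, this product is zero if $S$ and $T$ overlap. Otherwise one
  may assume that $S\subsetneq T$. Then $T^-$ overlaps $S$, so
  (\ref{vanish}) and (\ref{step}) give $z_Sz_T=z_S\,z_{T^-}^{m-1}$.

  If moreover $S$ and $T$ are not adjacent, the sums defining $w_S$ and
  $w_T$ have no common term. Hence $w_Sw_T\in L_mL_{m-1}$, which is a
  relation with initial form $w_Sw_T$. If $S$ is large with minimum
  $i$, one gets in the same way
  \[
    w_S^2-w_Sw_{im}\in L_mL_{m-1},
  \]
  with initial form $w_S^2$.

  \smallskip
  \emph{(4) Products across levels.} Let $T$ and $S$ be non-adjacent,
  of levels $k<m$, with $|T|\geq 2$. Put $U=S^-$. Then $S$ is large, so
  that $w_S=z_S$, and $U_k$ is not empty.

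  Suppose first that $k\in U$. Then $S\cap[k]=U_k\cup\{k\}$ and
  $T^-\not\subseteq U_k$. Every term $z_{V\cup\{k\}}$ of $w_T$
  satisfies $V\supseteq T^-$, hence $V\not\subseteq U_k$. If $V$ does
  not contain $U_k$, then $V\cup\{k\}$ overlaps $S\cap[k]$, and
  $z_{V\cup\{k\}}z_S=0$. If $V$ contains $U_k$, then $V$ overlaps
  $S\cap[k]$, and $z_{V\cup\{k\}}z_S=z_V^{k-1}z_S$ by (\ref{vanish})
  and (\ref{step}). Therefore
  \begin{equation}
    \label{rel4}
    w_Tw_S\in L_{k-1}\,w_S,
  \end{equation}
  with initial form $w_Tw_S$.

  Suppose now that $k\notin U$, so that $S\cap[k]=U_k$, and let
  $j=\min U$. By (\ref{vanish}), one has $z_{T'}z_S=0$ for every $T'$
  of level $k$ which meets $U_k$ without containing it. As (c) fails
  for $T$, there are three possibilities.

  If $T=\{a,k\}$ with $a\in U_k$ and $a\neq j$, then all sets occurring
  in $w_T$ contain $a$ and not $j$, so $w_Tw_S=0$. If $T$ is large and
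  meets $U_k$ without containing it, then again $w_Tw_S=0$. In the
  remaining case, $T$ is large and $T^-=U_k$. Then
  \[
    \Bigl(w_{jk}-\sum_{T'\supseteq T,\ \min T'=j,\ \max T'=k}
    w_{T'}\Bigr)w_S=0.
  \]
  By the last rule for $\omega$, the initial form is $-w_Tw_S$.
\end{proof}

\subsection{Cohomology with one generator}

Call $X$ \emph{exceptional} if $d\geq 2$ and $H$ is generated by one
element. This happens for projective spaces and for quadrics of odd
dimension. The theorem of Halperin and Lemaire does not apply then, and
another filtration is needed.

In this case $H=\CC[h]/(h^{d+1})$, where $h$ has degree $2$ and can be
scaled so that $h^d$ is the class of a point. For every $m\geq 2$,
replace the generator $w_{1m}$ by
\[
  f_m=w_{1m}-h_m,
\]
and exchange the values $\omega(\{m\})$ and $\omega(\{1,m\})$. Thus
$f_m$ has smaller weight than $h_m$, and both have smaller weight than
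all other generators of level $m$. For exceptional $X$, this filtration
is used from now on.

\begin{prop}
  \label{gradedplus}
  If $X$ is exceptional, then $\gr A$ is the graph product on
  $\Gamma_n^+$ with the algebra $H$ at $\{1\}$, $\CC[e]/(e^d)$ at pairs
  and $\CC[e]/(e^2)$ at all other vertices.
\end{prop}

\begin{proof}
  For $u=t^2+\dots+t^{2d-2}$ and $v=t^2$, one has $1+v(1+u)=P(H)$. By
  Lemma \ref{plus} and (\ref{betti}), the two algebras have the same
  dimension. It is again enough to find initial forms.

  Relation (\ref{rel1}) for $S=\{1,m\}$ reads
  $(h_m-h_1)(h_m+f_m)=0$, with initial form $h_m^2$. In the subalgebra
  generated by $h_1$, $h_m$ and $w_{1m}=y_{1m}$, this relation and
  (\ref{fm3}) give
  \[
    h_mw_{1m}\equiv 0,\qquad h_m^d+(-w_{1m})^d\equiv 0 \pmod{h_1}.
  \]
  Hence $f_m^d$ is the product of $h_1$ by a polynomial of degree $d-1$
  in $h_1,h_m,f_m$. The monomials of this product have weight less than
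  $(d-1)m+3/2$, which is less than $dm$. So $f_m^d$ is an initial form.

  Consider the relations in the proof of Proposition \ref{graded} whose
  initial form involves no $w_{1k}$. They keep this initial form.
  Indeed, the comparisons made there for $h_k$ and $w_{1k}$ only use
  that these have level $k$ and lie below the other generators of that
  level.

  There remain the products $f_kw_S$, for $S\neq\{1,k\}$ not adjacent
  to $\{1,k\}$ and not a singleton. Either $S$ has level $k$ and
  $w_{1k}w_S\in L_kL_{k-1}$, or $S$ has higher level. In the latter
  case $k\in S^-$, since $\{1,k\}$ would otherwise survive $S^-$, and
  (\ref{rel4}) applies. In both cases $k\in S$ and $k>i=\min S$, so
  that $h_kw_S=h_iw_S$ by (\ref{rel1}). Subtracting gives a relation
  with initial form $f_kw_S$.
\end{proof}

\section{Homotopy groups}

In this section $n\geq 2$, and $M$ is either $X[n]$ or $T_{d,n}$, with
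cohomology algebra $A$.

\subsection{The loop homology algebra}

Let $R$ be the graph product of Proposition \ref{gradedplus} if
$M=X[n]$ with $X$ exceptional, and that of Proposition \ref{graded}
otherwise. The algebra $E(R)$ is described by Lemma \ref{graphprod}.

\begin{prop}
  \label{loops}
  The loop homology algebra $E(A)$ of $M$ has a multiplicative
  filtration, finite in each degree, with associated graded algebra
  $E(R)$.
\end{prop}

\begin{proof}
  By Lemma \ref{collapse}, one has to show that all vertices are good.
  Those with algebra $\CC$ or $\CC[e]/(e^2)$ satisfy (G1). This covers
  all vertices when $d=1$, since $X$ is then $\PP^1$. Assume that
  $d\geq 2$.

  Consider a pair $\{i,m\}$. Send $D_{\{i,m\}}$ to $e$, and send to zero
  the other $D_S$ and all classes of positive degree in $H^{\otimes n}$.
  Relations (\ref{fm1}) and (\ref{fm2}) are respected, and (\ref{fm3})
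  becomes trivial or $e^d=0$. This defines a surjection
  \begin{equation}
    \label{mappair}
    A\longrightarrow\CC[e]/(e^d).
  \end{equation}
  It sends $z_{\{i,m\}}$ to $e$ and kills the other $z_S$. So it sends
  the generator attached to $\{i,m\}$ to $e$ and kills all other
  generators. Hence (G2) holds.

  Consider a singleton $\{m\}$, for $X$ not exceptional. Send $\alpha_m$
  to the class of $\alpha$ in $\overline{H}$, and send to zero all
  $D_S$ and the classes of positive degree in the other factors. Each
  diagonal class is sent to zero or to the class of a point, which
  vanishes in $\overline{H}$. This defines a morphism
  $A\to\overline{H}$. By the theorem of Halperin and Lemaire, (G2)
  holds.

  For $X$ exceptional, only the vertex $\{1\}$ is left. Send every
  $h_k$ to $h$, send $D_{[n]}$ to $\mu h$ for some $\mu\in\CC$, and
  send the other $D_S$ to zero. Relations (\ref{fm1}) and (\ref{fm2})
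  are respected. All relations (\ref{fm3}) become the single equation
  \[
    (d+1)h^d+\sum_{r=1}^{d}(-\mu)^r c_{d-r}h^r=0
  \]
  in the line $H^{2d}$. It has degree $d$ in $\mu$, and any root
  defines a surjection
  \begin{equation}
    \label{mapdiag}
    A\longrightarrow\CC[h]/(h^{d+1}).
  \end{equation}
  As $\{1\}$ has the smallest value of $\omega$, condition (G2) holds.
\end{proof}

\subsection{Ranks}

Together with (\ref{ranks}), the next formulas give the ranks of all
homotopy groups of $M$.

\begin{prop}
  \label{formulas}
  Let $d\geq 2$. One has
  \begin{equation}
    \label{lamT}
    \lambda(T_{d,n})=\Phi_n^{2d-2}(1,-t).
  \end{equation}
  If $X$ is not exceptional, then
  \begin{equation}
    \label{lamX}
    \lambda(X[n])=\Phi_n^{2d-2}\bigl(\lambda(X),-t\bigr).
  \end{equation}
  If $X$ is exceptional, then
  \begin{equation}
    \label{lamP}
    \lambda(X[n])=\frac{1-t^{2d}}{1+t^{2d-1}}\;
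    \Phi_n^{2d-2}\Bigl(\frac{1+t^{2d-1}}{1+t},\,-t\Bigr).
  \end{equation}
  In dimension $1$, one has $\lambda(\PP^1[n])=\Phi_n^1(1-t,-t)$.
\end{prop}

\begin{proof}
  By Proposition \ref{loops}, one has $\lambda(M)=\lambda(R)$, which is
  a clique sum by Lemma \ref{graphprod}. Put $q=-t$. By (\ref{trunc}),
  the algebra $\CC[e]/(e^2)$ gives the weight $v=q$, and for $d\geq 2$
  a pair has the weight
  \[
    u=\frac{1-t^{2d-2}}{1+t}-1=q+q^2+\dots+q^{2d-3}.
  \]
  These are the values in (\ref{defphi}) for $\delta=2d-2$, which
  proves (\ref{lamT}) and (\ref{lamX}). Formula (\ref{lamP}) follows
  from Lemma \ref{plus}, with
  \[
    x=\frac{1-t^{2d}}{1+t},\qquad
    x'=1+v(1+u)=\frac{1+t^{2d-1}}{1+t}.
  \]
  For $d=1$, one has $u=0$ and $\lambda(\PP^1)=1-t$.
\end{proof}

For example,
\[
  \lambda(T_{3,3})=(1-t+t^2-t^3)(1-3t+3t^2-3t^3+t^4),
\]
so that $\pi_2,\pi_3,\pi_4,\pi_5$ of $T_{3,3}$ have ranks $4,3,2,6$.
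For $n=2$, formula (\ref{lamP}) gives
$\lambda(\PP^d)\lambda(\PP^{d-1})\lambda(\PP^1)$. This agrees with the
description of $\PP^d[2]$ as a $\PP^1$-bundle over the variety of
point--line flags.

\subsection{The Koszul property}

\begin{prop}
  \label{koszul}
  The following conditions are equivalent:
  \begin{itemize}
  \item[(i)] the algebra $H^*(M)$ is Koszul;
  \item[(ii)] the space $M$ is coformal;
  \item[(iii)] the algebra $H^*(M)$ is generated in degree $2$ with
    quadratic relations;
  \item[(iv)] either $M=T_{d,n}$ with $d\leq 2$, or $M=X[n]$ where $X$
    is $\PP^1$ or a surface with $b_2(X)\geq 2$.
  \end{itemize}
\end{prop}

\begin{proof}
  Assume (iv). The algebra at each vertex of $R$ is $\CC$,
  $\CC[e]/(e^2)$, or the cohomology $H$ of a non-exceptional surface.
  In the last case, all products of classes of positive degree vanish
  in $\overline{H}=\CC\oplus H^2$. So $E(\overline{H})$ is a tensor
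  algebra on classes of degree $1$, and its quotient $E(H)$ is
  generated in degree $1$. By Lemma \ref{graphprod} and Proposition
  \ref{loops}, the same holds for $E(A)$. This is (i).

  Berglund proved that a formal simply connected space is coformal if
  and only if its cohomology is Koszul, in a wider sense which allows
  generators of any degree \cite{berglund}. Thus (i) implies (ii), and
  (ii) implies that $A$ has a quadratic presentation. By a theorem of
  Lupton and Oprea \cite[Corollary 2.7]{lo}, recalled in \cite{bs}, the
  cohomology of a coformal simply connected compact symplectic manifold
  is generated in degree $2$. Hence (ii) implies (iii).

  Suppose that (iv) fails. Then $d\geq 3$, or $X$ is an exceptional
  surface. By (\ref{mappair}) or (\ref{mapdiag}), there is a graded
  surjection from $A$ onto $\CC[e]/(e^3)$. If $A$ satisfied (iii), the
  same images of the generators would define a surjection onto
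  $\CC[e]$. This is impossible, since $A$ is finite-dimensional.
\end{proof}

In particular, let $X$ be a simply connected surface with
$b_2\geq 2$, for instance a K3 surface or a cubic surface. Then the
rational homotopy Lie algebra of $X[n]$ is the quadratic dual of the
presentation (\ref{fm1})--(\ref{fm3}), by \cite{berglund}. All its
rational homotopy groups are spanned by iterated Whitehead products of
classes in $\pi_2$.

\subsection{On the moduli space of curves}

This subsection only compares the construction with the classical case.

For $d=1$ and $H=\CC$, singletons and pairs carry the trivial algebra.
Proposition \ref{graded} is then a quadratic Gr\"obner degeneration of
the cohomology of $T_{1,n}=\Mbar_{0,n+1}$, and one recovers over $\CC$
the theorem of \cite{dotsenko}. Lemma \ref{join} reflects the product
structure of the boundary divisors. It plays the role given to the
operad structure in \cite{dotsenko} and \cite{coron}.

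For $d\leq 2$, the loop homology of $T_{d,n}$ is related to the Betti
numbers of the same space by Koszul duality. For $d\geq 3$, formula
(\ref{lamT}) relates it to the Betti numbers of another space, and the
proof goes through a count of cliques.

\begin{question}
  Is there a geometric relation between the loop space of $T_{d,n}$ and
  the variety $T_{2d-2,n}$ which explains (\ref{lamT})?
\end{question}

\end{document}
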